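\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title[Pair connectedness]{On the monotonicity and decay of the pair connectedness function above six dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the spread-out random connection model in $\R^d$, $d>6$, and the probability $\tau_\la(x)$ that $0$ and $x$ are connected. For a class of connection functions that includes the Gaussian, we prove that $\tau_\la$ is a strictly decreasing function of $|x|$ at every intensity up to and including the critical one. We also obtain a single asymptotic formula for $\tau_\la$, with an error uniform up to the critical point, which contains both the Ornstein-Zernike decay and the critical decay $|x|^{2-d}$. The proof uses Newton's theorem for the Bessel kernel to compare the Ornstein-Zernike integral equation with that of a random walk. In the last section we treat low intensities, in every dimension, by a maximum principle.
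\end{abstract}

\maketitle

\section{Introduction and main results}

Correlations in a homogeneous ferromagnet weaken with distance. For the Ising model this is the content of a classical reflection inequality.

\begin{Prop}\cite{MM}\label{MMS}
For the nearest-neighbour ferromagnetic Ising model on $\mathbb Z^d$, at every temperature,
$$
\langle\sigma_0\sigma_{x+e_1}\rangle\le\langle\sigma_0\sigma_x\rangle\qquad\text{whenever } x_1\ge0 .
$$
\end{Prop}

The same statement for the connection probability in Bernoulli percolation is a well-known conjecture, see \cite{LPS} and \cite[Conjecture 1]{KR}. De Lima, Procacci and Sanchis \cite{LPS} proved it along a coordinate axis when the bond density is close to $0$. K\"onig and Richthammer \cite{KR} proved monotonicity at large distances on the product of a finite graph with $\mathbb Z$. The general reflection inequality that would give the analogue of Proposition \ref{MMS} is the bunkbed conjecture, which Gladkov, Pak and Zimin \cite{GPZ} disproved. Campos and de Lima \cite{CL} showed that monotonicity in the distance can fail on transitive graphs.

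We study this problem in the continuum, where the model is invariant under rotations and the question is whether the connection probability decreases with the Euclidean distance. For a radial function we write $f(x)=f(r)$, $r=|x|$. Throughout the paper we assume that
\begin{itemize}
\item[$(A)$] $\ph:\R^d\to[0,\infty)$ is smooth, radial and nonincreasing in $r$, $\int\ph=1$, and $\ph$ and each of its derivatives are $O(e^{-t|x|})$ for every $t>0$.
\end{itemize}
Let $\la>0$ and $0<\beta\le1/\ph(0)$. The vertices of the \emph{random connection model} form a Poisson process of intensity $\la/\beta$. Each pair $x,y$ of vertices is joined independently with probability $\beta\ph(x-y)$, so that $\la$ is the mean degree. After a dilation by $L=\beta^{-1/d}$ the intensity is $\la$ and the connection function is $L^{-d}\ph(x/L)$. Thus small $\beta$ corresponds to the spread-out model of Penrose \cite{Pe}.

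The \emph{pair connectedness function} $\tau_\la(x)$ is the probability that $0$ and $x$ are connected, once both have been added as vertices. We put
$$
g=g_\la=\frac{\la}{\beta}\,\tau_\la,\qquad \la_c=\sup\Big\{\la:\int g_\la<\infty\Big\}.
$$
By a theorem of Meester \cite{Me}, $\la_c$ is also the threshold for an infinite cluster. Our first result gives monotonicity in the whole range $\la\le\la_c$ under the additional condition
\begin{itemize}
\item[$(B)$] $\ph>0$, and $-\ph'(r)\ge b\,r\ph(r)$ for some $b>0$ and all $r>0$.
\end{itemize}
Every Gaussian density satisfies $(A)$ and $(B)$.

\begin{thm}\label{T1}
Assume that $d>6$ and that $(A)$, $(B)$ hold. There exists $\beta_0>0$ such that, for $\beta\le\beta_0$,
$$
\tau_\la'(r)<0\qquad\text{for all } r>0 \text{ and all } 0<\la\le\la_c .
$$
\end{thm}

Near $\la_c$ the logarithmic derivative of $\tau_\la$ is small at large distances, so its sign cannot be read off from bounds that lose a constant factor. This leads to a second problem, which is to describe $\tau_\la(x)$ precisely and uniformly in both $x$ and $\la$.

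Let us recall what is known on the lattice. At a fixed subcritical density, Campanino and Ioffe \cite{CI} proved Ornstein-Zernike decay, that is, exponential decay with the prefactor $|x|^{(1-d)/2}$. At the critical point, Hara, van der Hofstad and Slade \cite{HHS} used the lace expansion \cite{HS} to prove the decay $|x|^{2-d}$ for spread-out models with $d>6$. Near-critical upper bounds, with an unspecified constant in the exponent, are given in \cite{HMS, DMPS}. Recently Liu and Slade \cite{LS} described the crossover between the two types of decay for nearest-neighbour percolation with $d\ge15$, and they expect it to hold for all $d>6$.

In the continuum, the Ornstein-Zernike equation for $\tau_\la$ goes back to Coniglio, De Angelis and Forlani \cite{CDF}, and was established for $\la<\la_c$ by Last and Ziesche \cite{LZ}. Heydenreich, van der Hofstad, Last and Matzke \cite{HHLM} developed the lace expansion and proved the triangle condition. Dickson and Liu \cite{DL} obtained the critical decay for large $d$.

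We obtain the crossover for the spread-out continuum model in every dimension $d>6$. Write $\tilde f(t)=\int f(x)e^{tx_1}dx$. The inverse correlation length is the nonincreasing function
$$
\ka(\la)=\sup\{t\ge0:\tilde g_\la(t)<\infty\}\quad(\la<\la_c),\qquad \ka(\la_c)=0 .
$$
For $\ka\ge0$, let $Y_\ka$ be the Bessel kernel, the decaying fundamental solution of $\ka^2-\Delta$.

\begin{thm}\label{T2}
Assume that $d>6$, that $(A)$ holds, and let $0<\la_0<1$. There exist $\beta_0,C>0$ with the following property. For $\beta\le\beta_0$ and $\la_0\le\la\le\la_c$ there is $A_\la\in[C^{-1},C]$ such that
$$
\left|\frac{g_\la(x)}{A_\la Y_{\ka(\la)}(x)}-1\right|\le\frac{C}{|x|}\qquad\text{for all }|x|\ge1 .
$$
Moreover $\ka(\la)>0$ for $\la<\la_c$, and $\ka(\la)\to0$ as $\la\uparrow\la_c$.
\end{thm}

The kernel $Y_0$ is a multiple of $|x|^{2-d}$, and $Y_\ka(x)=\ka^{d-2}Y_1(\ka x)$. Hence Theorem \ref{T2} gives the critical decay, the Ornstein-Zernike decay, and the scaling function that joins them.

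The next theorem covers all distances and includes the derivative. The comparison is with the Green function of the random walk that has exactly the same correlation length,
\begin{equation}\label{Sdef}
S_\ka=\sum_{n\ge1}\mu^n\ph^{*n},\qquad \mu=1/\tilde\ph(\ka).
\end{equation}

\begin{thm}\label{T3}
Under the assumptions of Theorem \ref{T2}, there exist $\beta_0,C>0$ such that, for $\beta\le\beta_0$, $\la_0\le\la\le\la_c$ and $r>0$,
$$
\left|\frac{g_\la(r)}{S_{\ka(\la)}(r)}-1\right|\le C\beta,\qquad
\left|\frac{g_\la'(r)}{S_{\ka(\la)}'(r)}-1\right|\le C\beta^{1/2},\qquad \tau_\la'(r)<0 .
$$
\end{thm}

Condition $(B)$ is needed only at low density, where neither the dimension nor $\beta$ is restricted.

\begin{thm}\label{T4}
Assume that $d\ge1$ and that $(A)$, $(B)$ hold. There exists $\la_0\in(0,1)$, depending only on $d$ and $\ph$, such that $\tau_\la'(r)<0$ for all $r>0$, $0<\la\le\la_0$ and $0<\beta\le1/\ph(0)$.
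\end{thm}

These results do not cover the supercritical phase or discontinuous connection functions, such as that of the Boolean model. They also do not give the lattice conjecture, since the proofs rely on rotation invariance.

The comparison with a random walk and the reduction of diagrams follow the scheme of \cite{HHS}, and exponential weights were used in such arguments in \cite{Sl, LS}. What rotation invariance adds is that a single scalar condition removes the whole leading tail of the error, in all directions at once (Lemma \ref{Newton}). We then pass to derivatives by interpolation, so the lace expansion never has to be differentiated.

The paper is arranged as follows. Section 2 deals with $\la_0\le\la\le\la_c$. We first study the random walk and the kernel of the Ornstein-Zernike equation. We then prove Theorem \ref{T2} by a continuity argument, establish the regularity of $\tau_\la$, and prove Theorem \ref{T3}. Section 3 deals with small $\la$ and contains the proofs of Theorems \ref{T4} and \ref{T1}.

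\section{The critical and near-critical case}

In this section $d\ge7$ and $\la_0\in(0,1)$ are fixed. The positive constants $c,C,\ep$, and those implicit in $\asymp$, depend only on $d,\ph,\la_0$. Define $\ka_0>0$ and $\ka^*$ by
$$
\la_0\tilde\ph(\ka_0)=1,\qquad \ka^*=\tfrac76\ka_0 .
$$
We write $\jp{x}=1+|x|$ and $q(x)=\jp{x}^{2-d}$. For $0\le\ka\le\ka^*$ and $j=0,1$, we set
$$
\omega(x)=\jp{x}^{-d-1}e^{-\ka|x|},\qquad
W_j(x)=\jp{x}^{2-d-j}(1+\ka|x|)^{\frac{d-3}{2}+j}e^{-\ka|x|}.
$$

\subsection{The Bessel kernel and the random walk}
Write $Y=Y_\ka$. The standard estimates for Bessel functions give
\begin{equation}\label{Bessel}
Y(r)\asymp r^{2-d}(1+\ka r)^{\frac{d-3}{2}}e^{-\ka r},\qquad -Y'(r)\asymp(\ka+r^{-1})Y(r).
\end{equation}
In particular $Y\asymp W_0$ and $-Y'\asymp W_1$ for $r\ge1$. We also have
\begin{equation}\label{conv}
\omega\le\jp{x}^{-3}W_0,\qquad W_0\le\jp{x}W_1,\qquad \omega*\omega\le C\omega,\qquad \omega*W_j\le CW_j .
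\end{equation}
The first two inequalities are clear. For the other two, the triangle inequality takes care of the exponential factors. Let $P$ be $e^{\ka|x|}\omega$ or $e^{\ka|x|}W_j$. Then $P(z)\le CP(x)$ for $|z|\ge|x|/2$, and $\int_{|z|<|x|/2}P\le C\jp{x}^{d+1}P(x)$. Splitting the integral at $|z|=|x|/2$ gives $\int\jp{x-z}^{-d-1}P(z)dz\le CP(x)$, as required.

The following lemma is a form of Newton's theorem on spherical shells.

\begin{lem}\label{Newton}
Let $f$ be radial with $\int|f(y)|e^{\ka|y|}dy<\infty$. Then, for $x\ne0$,
$$
\big|Y*f(x)-\tilde f(\ka)Y(x)\big|\le Y(x)\int_{|y|>|x|}|f(y)|e^{\ka|y|}dy .
$$
\end{lem}

\begin{proof}
Let $I(s)$ be the mean of $e^{\ka y_1}$ over $|y|=s$. This is the regular radial solution of $\Delta I=\ka^2I$ with $I(0)=1$. It is nondecreasing, and $I(s)\le e^{\ka s}$. For $s<r=|x|$, the mean value property shows that the mean of $Y(x-y)$ over $|y|=s$ is $I(s)Y(r)$. This mean is symmetric in $r$ and $s$, so it equals $I(r)Y(s)$ for $s>r$. Since $\tilde f(\ka)=\int fI$, we get
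\begin{equation}\label{shell}
\tilde f(\ka)Y(r)-Y*f(r)=\int_{|y|>r}f(y)\big[I(|y|)Y(r)-I(r)Y(|y|)\big]dy .
\end{equation}
The bracket lies between $0$ and $e^{\ka|y|}Y(r)$.
\end{proof}

\begin{lem}\label{RW}
Let $0\le\ka\le\ka^*$ and $S=S_\ka$. There is a number $a\asymp1$ such that
\begin{equation}\label{RW1}
|S-aY|+|S'-aY'|\le Ce^{-(\ka+\ep)r}\qquad\text{for } r\ge1 .
\end{equation}
Moreover, on all of $\R^d$,
\begin{equation}\label{RW2}
S\asymp W_0,\qquad -S'\asymp\min\{1,r\}W_1,\qquad |\nabla^jS|\le CW_0\quad(j\le4).
\end{equation}
\end{lem}

\begin{proof}
We may assume $\ka>0$. The bounds are uniform, and $S_\ka\uparrow S_0$ as $\ka\downarrow0$.

Write $\hat\ph(k)=\Phi(k\cdot k)$, where $\Phi$ is the entire function given by $\Phi(z^2)=\int\ph(x)e^{izx_1}dx$. If $|\mathrm{Im}\,z|\le\ka$ and $z\neq\pm i\ka$, then $\mu|\Phi(z^2)|<1$. Also $\mu\Phi(-\ka^2)=1$ and $\Phi'(-\ka^2)<0$. Therefore the entire function
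$$
F(s)=\frac{1-\mu\Phi(s)}{s+\ka^2}
$$
does not vanish at $s=z^2$ when $|\mathrm{Im}\,z|\le\ka$. This holds for every $\ka\in[0,\ka^*]$, and $F$ is jointly continuous in $(s,\ka)$. Furthermore, $\Phi(z^2)\to0$ as $|\mathrm{Re}\,z|\to\infty$, uniformly in horizontal strips. Put $a=1/F(-\ka^2)$. By compactness, $a\asymp1$, and there is $\ep>0$ such that
$$
Q(s)=\frac1{1-\mu\Phi(s)}-\frac{a}{s+\ka^2}
$$
is holomorphic and bounded by $C$ on $\{z^2:|\mathrm{Im}\,z|<\ka+2\ep\}$.

The function $T=S-a\mu\,\ph*Y$ has Fourier transform $\mu\hat\ph(k)Q(k\cdot k)$. For complex $k$ we have $|\mathrm{Im}\sqrt{k\cdot k}|\le|\mathrm{Im}\,k|$, and by $(A)$ the function $\hat\ph$ decays rapidly when $\mathrm{Im}\,k$ is bounded. Shifting the contour in the direction of $x$, we obtain $|T|+|\nabla T|\le Ce^{-(\ka+\ep)|x|}$. By \eqref{shell} with $f=\mu\ph$, the function $Y-\mu\,\ph*Y$ and its derivative obey the same bound for $r\ge1$. This proves \eqref{RW1} and $S\le CW_0$.

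The bounds on $\nabla^jS$ follow from $S=\mu\ph+\mu\ph*S$ and \eqref{conv}. In particular $|S'(r)|\le Cr$. By \eqref{Bessel} and \eqref{RW1}, the first two relations in \eqref{RW2} hold for $r\ge r_0$, where $r_0$ is a large constant.

It remains to prove the lower bounds for $r\le r_0$. We use the reflection identity that underlies the method of moving planes in integral form \cite{CLO}. If $f_1,f_2$ are convolution powers of $\ph$ and $\bar y=(-y_1,y_2,\dots,y_d)$, then
$$
-(f_1*f_2)'(r)=\int_{y_1>0}\big(-\partial_1f_1(y)\big)\big[f_2(re_1-y)-f_2(re_1-\bar y)\big]dy .
$$
The integrand is nonnegative if $f_1,f_2$ are nonincreasing. By induction, every $\ph^{*n}$ is nonincreasing. Fix $n$ such that $f=\ph^{*n}$ satisfies $f(r_0)>0$, and choose $s>r_0$ with $f'(s)<0$. For $f_1=f_2=f$ and $0<r\le r_0$, the integrand is positive near $y=se_1$. Also $(f*f)''(0)=-\int(\partial_1f)^2<0$. Hence, on $[0,r_0]$,
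$$
S\ge\mu^{2n}f*f\ge c,\qquad -S'\ge-\mu^{2n}(f*f)'\ge cr .\qedhere
$$
\end{proof}

By \eqref{RW2} we can fix a constant $K$ such that
\begin{equation}\label{K}
2S_\ka(x)\le Kq(x)e^{-\frac78\ka|x|}\qquad\text{for all } 0\le\ka\le\ka^* .
\end{equation}

\subsection{The Ornstein-Zernike equation}
We use the Mecke formula and the BK inequality for the random connection model \cite[Section 2]{HHLM}. The latter bounds the probability that given pairs of added points are joined by disjoint paths, which may share endpoints, by the product of the corresponding values of $\tau_\la$. Two standard consequences are
\begin{equation}\label{basic}
\la\ph\le g_\la\le\sum_{n\ge1}\la^n\ph^{*n},\qquad
g_{(1+s)\la}\le(1+s)\sum_{n\ge0}s^ng_\la^{*(n+1)}\quad(s>0).
\end{equation}
The first follows by counting paths. For the second, add an independent Poisson process of intensity $s\la/\beta$ and cut a path at the new points. It follows that $\la_c\ge1$, and that $\int g_\la<\infty$ if and only if $\la<\la_c$. Since a path has finitely many vertices, $g_\la(x)$ is nondecreasing and left-continuous in $\la$.

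Let us recall the lace expansion. We write $y\Leftrightarrow y'$ if $y,y'$ are adjacent or are joined by two paths with no common interior vertex. A vertex is \emph{pivotal} for a connection if it is an interior vertex of every connecting path.

Let $N\ge1$, $u_{-1}=0$ and $u_N=x$. Take independent copies $\xi_0,\dots,\xi_N$ of the model, and add the points $u_{i-1},u_i$ to $\xi_i$. Let $\CC_i$ be the cluster of $u_{i-1}$ in $\xi_i$ with $u_i$ removed. For $i\ge1$, join each vertex of $\xi_i$ other than $u_{i-1}$ to the points of $\CC_{i-1}$, independently and by the rule of the model. Call a vertex \emph{marked} if it receives such an edge. A vertex is \emph{blocked} if it is connected to $u_{i-1}$ in $\xi_i$ and every connecting path contains a marked vertex, possibly its last one. Let $\mathcal E_i$ be the event that $u_i$ is blocked and that no pivotal vertex between $u_{i-1}$ and $u_i$ is blocked. Define
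\begin{align*}
\pi_0(x)&=\frac\la\beta\,\PP(0\Leftrightarrow x,\ 0\text{ and }x\text{ are not adjacent}),\\
\pi_N(x)&=\Big(\frac\la\beta\Big)^{N+1}\int\PP\big(\{0\Leftrightarrow u_0\text{ in }\xi_0\}\cap\mathcal E_1\cap\dots\cap\mathcal E_N\big)\,du_0\cdots du_{N-1}.
\end{align*}

\begin{Prop}\cite[Section 3]{HHLM}\label{lace}
Let $\la<\la_c$, $n\ge1$ and $J_n=\la\ph+\sum_{N=0}^n(-1)^N\pi_N$. Then
$$
|g-J_n-J_n*g|\le\pi_n*g .
$$
\end{Prop}

The diagrams in the next proof are those of \cite{HHLM}, and we estimate them in the manner of \cite{HHS}. We give the details because the doubling of the exponential rate is essential.

\begin{lem}\label{diag}
Let $\la_0\le\la<\la_c$ and $0\le m\le\ka^*$, and suppose that $g\le2Kq\,e^{-m|x|}$. If $\beta$ is smaller than a constant, there is a radial function $\pi$ such that
\begin{equation}\label{OZ}
g=J+J*g,\qquad J=\la\ph+\pi,\qquad |\pi(x)|\le C\beta\,q(x)^2e^{-2m|x|}.
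\end{equation}
\end{lem}

\begin{proof}
Put $h=q\,e^{-m|x|}$. Note that $\la\le C$, because $\la\ph\le g$. By Proposition \ref{lace} it suffices to show that
\begin{equation}\label{piN}
\pi_N\le(C\beta)^{\max\{N,1\}}h^2 .
\end{equation}
For $N=0$ this follows from the BK bound $\pi_0\le\beta g^2/\la$. Let $N\ge1$.

We first identify disjoint paths. Suppose that $\mathcal E_i$ occurs. If $u_i$ is marked, choose a path from $u_{i-1}$ to $u_i$ and set $t_i=z_i=u_i$. Otherwise let $t_i$ be the last pivotal vertex, or $u_{i-1}$ if there is none. As $t_i$ is not blocked, every path from $t_i$ to $u_i$ has a marked interior vertex. By Menger's theorem there are two disjoint such paths, and they meet a path from $u_{i-1}$ to $t_i$ only at $t_i$. We choose these three paths. The marked vertex $z_i$ may be taken on either of the first two. In $\xi_0$ we choose the edge $0u_0$ if it is present, and two disjoint paths from $0$ to $u_0$ otherwise.

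Now proceed from $i=N-1$ down to $i=0$. Since $z_{i+1}$ is marked, a path leads from it through $\CC_i$ to $u_{i-1}$. Let $w_i\ne u_i$ be the first vertex at which it meets the paths chosen in $\xi_i$. If $i\ge1$ and $w_i$ is interior to one of the two paths from $t_i$ to $u_i$, take $z_i$ on the other one.

The resulting connections form one of the following $2^{N-1}$ graphs. Level $0$ is the triangle $0u_0w_0$. Level $i\ge1$ consists of the lines $u_{i-1}t_i$, $w_{i-1}z_i$ and the triangle $t_iz_iu_i$. If $i<N$, one of the lines $u_{i-1}t_i$, $t_iu_i$ is subdivided by $w_i$. Some vertices in a level may coincide, but $u_{i-1}\ne u_i$. There are at most $C^N$ patterns of coincidences.

Fix a pattern, and let $V$ and $E$ be the numbers of its distinct vertices and nontrivial lines. Each level $i\ge1$ closes a new cycle, so $E-V+1\ge N$. By the Mecke formula and the BK inequality, each line contributes $\tau_\la\le2K(\beta/\la)h$. There are $V-1$ factors $\la/\beta$, one for each integrated vertex and one from the normalization of $\pi_N$. Since $E\le CN$, the total prefactor is at most $(C\beta)^N$.

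We can undo the coincidences at the cost of a factor $C^N$. Indeed, $h(x+y)\asymp h(x)$ for $|y|\le2$, so merged vertices may be integrated separately over a unit ball. If level $0$ is the single edge $0u_0$, we first use $\la\ph\le Ch^2$ to replace it by two lines. It remains to bound each of the $2^{N-1}$ graphs, with $h$ on every line, by $C^Nh(x)^2$.

We have $h(y-t)h(t-x)\le Ch(y-x)[q(y-t)+q(t-x)]$. Also $q*q*q$ is bounded, since $d>6$. Consequently
\begin{equation}\label{rung}
\iint h(y-t)h(t-x)\,h(t-z)\,h(y'-z)h(z-x)\,dt\,dz\le Ch(y-x)h(y'-x).
\end{equation}
We claim that integration over the levels $i,\dots,N$ gives at most $C^{N-i+1}h(u_{i-1}-x)h(w_{i-1}-x)$. For $i=N$ this is \eqref{rung}. Assume the claim for $i+1$. If $w_i$ subdivides $t_iu_i$, apply \eqref{rung} to the pair $(w_i,u_i)$ and then to $(t_i,z_i)$. If $w_i$ subdivides $u_{i-1}t_i$, apply \eqref{rung} to $(t_i,u_i)$, with $z_i$ in place of $x$. This gives $Ch(w_i-z_i)h(x-z_i)$, and we then apply \eqref{rung} to $(w_i,z_i)$. The claim follows. A last application of \eqref{rung}, to $(u_0,w_0)$ with $y=y'=0$, proves \eqref{piN}.
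\end{proof}

\subsection{Pointwise estimates}
Let $\delta$ be the unit mass at the origin, and let $G=\delta+g$. We say that $\la\ge\la_0$ is \emph{admissible} if $\la<\la_c$ and
$$
0<\ka(\la)\le\ka^*,\qquad g_\la\le2Kq\,e^{-\frac34\ka(\la)|x|}.
$$
Admissibility improves itself, both in the constant and in the exponent.

\begin{lem}\label{factor}
Let $\beta$ be smaller than a constant, and let $\la$ be admissible. Put $\ka=\ka(\la)$ and $S=S_\ka$. There is a radial function $\Psi$ such that
\begin{equation}\label{Psi}
g=S+\Psi+\Psi*S,\qquad|\Psi|\le C\beta\,\omega .
\end{equation}
In particular,
\begin{equation}\label{improve}
|g-S|\le C\beta S,\qquad \tfrac12S\le g\le Kq\,e^{-\frac78\ka|x|}.
\end{equation}
\end{lem}

\begin{proof}
Apply Lemma \ref{diag} with $m=\frac34\ka$. Then $\tilde J$ is holomorphic for $|\mathrm{Re}\,t|<\frac32\ka$, and $\tilde g=\tilde J/(1-\tilde J)$ for $0\le t<\ka$. The Laplace transform of a nonnegative function is singular at its abscissa of convergence. Therefore $\tilde J(\ka)=1$.

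Let $\mu$ be as in \eqref{Sdef} and put $D=J-\mu\ph$. Since $(\mu-\la)\tilde\ph(\ka)=\tilde\pi(\ka)$, we have $|\mu-\la|\le C\beta$. Thus
$$
\tilde D(\ka)=0,\qquad |D|\le C\beta\,q^2e^{-\frac32\ka|x|}\le C\beta\,\omega .
$$
By Lemma \ref{Newton} and \eqref{Bessel}, for $|x|\ge1$,
$$
|D*Y(x)|\le C\beta\,Y(x)|x|^{4-d}e^{-\frac12\ka|x|}\le C\beta|x|^{6-2d}e^{-\ka|x|}\le C\beta\,\omega(x).
$$
The last step uses $d\ge7$. For $|x|<1$ we have $|D*Y|\le C\beta$ directly. By Lemma \ref{RW},
\begin{equation}\label{rem}
|S-aY|\le C|x|^{2-d}\mathbf 1_{\{|x|<1\}}+C\omega,\qquad\text{and so}\qquad \omega*|S-aY|\le C\omega .
\end{equation}
Hence $R=D+D*S$ satisfies $|R|\le C\beta\omega$. By \eqref{conv}, the series $\Psi=\sum_{n\ge1}R^{*n}$ converges for small $\beta$, and $|\Psi|\le C\beta\omega$.

Equation \eqref{OZ} reads $(\delta-\mu\ph-D)*G=\delta$, and all these measures are finite because $\ka>0$. Convolution with $\delta+S$ gives $(\delta-R)*G=\delta+S$. Thus $G=(\delta+\Psi)*(\delta+S)$, which is \eqref{Psi}. Finally, \eqref{improve} follows from \eqref{conv}, \eqref{RW2} and \eqref{K}.
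\end{proof}

\begin{lem}\label{cont}
If $\beta$ is smaller than a constant, then every $\la\in[\la_0,\la_c)$ is admissible, and $\ka(\la)\to0$ as $\la\uparrow\la_c$.
\end{lem}

\begin{proof}
By \eqref{basic} and \eqref{K},
$$
g_{\la_0}\le S_{\ka_0}\le Kq\,e^{-\frac78\ka_0|x|}=Kq\,e^{-\frac34\ka^*|x|}.
$$
Lemma \ref{diag} gives $\tilde J(\ka^*)\ge\la_0\tilde\ph(\ka^*)-C\beta>1$. If $\tilde g_{\la_0}(\ka^*)$ were finite, \eqref{OZ} would give $\tilde J(\ka^*)<1$. So $0<\ka(\la_0)\le\ka^*$, and $\la_0$ is admissible.

Suppose next that $\la\ge\la_0$ and that
\begin{equation}\label{good}
g_\la\le Kq\,e^{-\frac78t|x|}\qquad\text{for some } t>0 \text{ with }\ka(\la)\le t\le\ka^* .
\end{equation}
We show that $\la$ and all slightly larger values are admissible. Let $h=q\,e^{-\frac34t|x|}$. Since $h(x-y)\le\jp{y}^{d-2}e^{\frac34t|y|}h(x)$, we have $g_\la*h\le Mh$ for some finite $M=M(t)$. By \eqref{basic}, for all small $s\ge0$,
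$$
g_{(1+s)\la}\le\frac{1+s}{1-sM}\,Kh\le2Kh .
$$
This bound and the monotonicity of $\ka$ give $0<\ka((1+s)\la)\le t$. Hence $(1+s)\la$ is admissible.

Let $\la_1\le\la_c$ be the supremum of those $\la$ for which all values in $[\la_0,\la]$ are admissible. It is finite, since admissibility implies $\la\ph\le2K$. By \eqref{improve}, condition \eqref{good} holds at $\la_0$, so $\la_1>\la_0$. Let $t=\lim_{\la\uparrow\la_1}\ka(\la)$. If $t>0$, then \eqref{improve} and left-continuity give \eqref{good} at $\la_1$, which contradicts the definition of $\la_1$. So $t=0$. Now \eqref{improve} gives $g_{\la_1}\ge\frac12S_0$, which is not integrable. Therefore $\la_1=\la_c$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T2}.}
The assertions about $\ka(\la)$ follow from Lemma \ref{cont}. Let $\la_0\le\la<\la_c$. By \eqref{Psi} and \eqref{rem}, for $|x|\ge1$,
$$
|g-aY-a\Psi*Y|\le C\omega\le CY/|x| .
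$$
Lemma \ref{Newton} gives $|\Psi*Y-\tilde\Psi(\ka)Y|\le C\beta Y/|x|$, and $|\tilde\Psi(\ka)|\le C\beta$. The theorem follows with $A_\la=a(1+\tilde\Psi(\ka))$. To reach $\la_c$, let $\la\uparrow\la_c$ along a sequence on which $A_\la$ converges. Then $g_\la\to g_{\la_c}$ and $Y_{\ka(\la)}\to Y_0$ pointwise. $\hfill\Box$

\subsection{Regularity}
The two lemmas of this subsection hold for all $d\ge1$, $\beta\le1/\ph(0)$ and $\la<\la_c$. Let $\CC$ be the cluster of $0$ when only the origin is added. By the Mecke formula its intensity measure is $G$. The point $x$ is connected to $0$ exactly when it has a neighbour in $\CC$, so
\begin{equation}\label{prod}
\tau_\la(x)=\EE\Big[1-\prod_{y\in\CC}\big(1-\beta\ph(x-y)\big)\Big].
\end{equation}

\begin{lem}\label{mom}
For integrable $\psi\ge0$ and $n\ge1$,
$$
\EE\sum_{\substack{y_1,\dots,y_n\in\CC\\ \mathrm{distinct}}}\ \prod_{i=1}^n\beta\psi(x-y_i)\le n\,(\la\|\psi\|_1)^{n-1}\beta\,\psi*G(x).
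$$
If $\CC$ is replaced by $\CC\setminus\{0\}$, then $G$ can be replaced by $g$.
\end{lem}

\begin{proof}
Among $y_1,\dots,y_n$, choose a point with least graph distance from $0$. There are $n$ choices for its index. This point equals $0$ or is connected to $0$ by a path that avoids the others, and the others are points of the Poisson process. Drop all remaining conditions and apply the Mecke formula. The chosen point contributes $\beta\psi*G(x)$, or $\beta\psi*g(x)$ if the origin is excluded. Each other point contributes $\la\|\psi\|_1$.
\end{proof}

\begin{lem}\label{reg}
Let $\psi(x)=e^{-t|x|}$ with $t>0$. Then $g\in C^4(\R^d)$ and
$$
|\nabla^j(g-\la\ph)|\le C\la(1+\la)^3\,\psi*g\qquad(0\le j\le4),
$$
where $C$ depends only on $d,\ph,t$.
\end{lem}

\begin{proof}
By \eqref{prod},
$$
g-\la\ph=\frac\la\beta(1-\beta\ph)\,\EE Z,\qquad Z(x)=1-\prod_{y\in\CC\setminus\{0\}}\big(1-\beta\ph(x-y)\big).
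$$
The product is almost surely finite, its factors lie in $[0,1]$, and $|\nabla^j\ph|\le C\psi$ for $j\le4$. By the Leibniz rule, $|\nabla^jZ|$ is at most $C$ times the total, over $1\le n\le4$, of the sums in Lemma \ref{mom} for $\CC\setminus\{0\}$. This bound changes by a bounded factor when $x$ moves in a unit ball. We may therefore differentiate under the expectation, and Lemma \ref{mom} gives the result.
\end{proof}

\subsection{Monotonicity}
We now interpolate between the smallness given by Lemma \ref{factor} and the smoothness given by Lemma \ref{reg}.

\medskip
\noindent{\bf Proof of Theorem \ref{T3}.}
Let $\la_0\le\la<\la_c$. The first estimate is \eqref{improve}. In particular $g\le CW_0$. Apply Lemma \ref{reg} with $t=\ka^*+1$, so that $\psi\le C\omega$. By \eqref{conv},
\begin{equation}\label{C4}
|\nabla^jg|\le CW_0\qquad(j\le4).
\end{equation}
Since $\Psi=g-S-\Psi*S$, it follows from \eqref{RW2} that $\Psi\in C^2$ and $|\nabla^2\Psi|\le CW_0$. On the other hand, $|\Psi|\le C\beta\omega$. Both $\omega$ and $W_0$ vary by a bounded factor on every unit ball. Landau's interpolation inequality on such a ball, together with \eqref{conv}, gives
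$$
|\nabla\Psi|\le C(\beta\omega W_0)^{1/2}\le C\beta^{1/2}\jp{x}^{-3/2}W_0\le C\beta^{1/2}W_1 .
$$
Also $|\Psi*\nabla S|\le C\beta\,\omega*W_1\le C\beta W_1$. Hence
\begin{equation}\label{far}
|g'-S'|\le C\beta^{1/2}W_1 .
\end{equation}

Near the origin we interpolate once more. We have $|g-S|\le C\beta$ and $|\nabla^4(g-S)|\le C$ on $\R^d$, so $|\nabla^2(g-S)|\le C\beta^{1/2}$. The gradient of a radial function vanishes at $0$. Therefore
\begin{equation}\label{near}
|g'(r)-S'(r)|\le C\beta^{1/2}r .
\end{equation}
Using \eqref{far} for $r\ge1$ and \eqref{near} for $r\le1$, we conclude from \eqref{RW2} that $|g'-S'|\le C\beta^{1/2}|S'|$.

By \eqref{C4} and \eqref{RW2}, the limits $g_\la\to g_{\la_c}$ and $S_{\ka(\la)}\to S_0$ hold in $C^1_{\rm loc}$ as $\la\uparrow\la_c$. So both estimates remain true at $\la_c$. Since $S'(r)<0$ for $r>0$, we obtain $g'(r)<0$ as soon as $C\beta^{1/2}<1$. $\hfill\Box$

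\section{The low density case}

In this section $d\ge1$, $\la\le\frac14$, and $(A)$, $(B)$ hold. Constants depend only on $d$ and $\ph$.

\subsection{A Harnack type inequality}
For $x\in\R^d$ define a measure $G_x$ by
$$
\int f\,dG_x=\EE\sum_{y\in\CC}f(y)\prod_{z\in\CC\setminus\{y\}}\big(1-\beta\ph(x-z)\big).
$$
Then $0\le G_x\le G$, and differentiating \eqref{prod} gives
\begin{equation}\label{grad}
\nabla g(x)=\la\int\nabla\ph(x-y)\,G_x(dy).
\end{equation}

\begin{lem}\label{one}
For all $x\in\R^d$,
$$
\tfrac12\la\,\ph*G(x)\le\la\int\ph(x-y)\,G_x(dy)\le g(x)\le\la\,\ph*G(x).
$$
\end{lem}

\begin{proof}
Let $X$ be the number of neighbours of $x$ in $\CC$. After multiplication by $\beta/\la$, the claim reads
$$
\tfrac12\EE X\le\PP(X=1)\le\PP(X\ge1)\le\EE X .
$$
Only the first inequality needs proof. We have $\mathbf 1_{\{X=1\}}\ge X-X(X-1)$, and Lemma \ref{mom} with $\psi=\ph$ gives $\EE[X(X-1)]\le2\la\,\EE X\le\frac12\EE X$.
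\end{proof}

\begin{lem}\label{Harnack}
For each $\eta>0$ there is $C_\eta\ge1$, independent of $\la$ and $\beta$, such that
$$
g(x-u)\le\Big(\frac\eta\la+C_\eta\Big)g(x)\qquad\text{for all }x\in\R^d,\ |u|\le1 .
$$
\end{lem}

\begin{proof}
Let $s=|z|\ge4$. Integration over the unit ball centred at $3z/s$ shows that $\ph*\ph(z)\ge c\,\ph(s-2)$. By $(B)$, $\ph(s-1)\le e^{-b(s-2)}\ph(s-2)$. Since $\ph$ is bounded below on compact sets, it follows that
$$
\ph(z-u)\le\tfrac14\eta\,\ph*\ph(z)+\tfrac12C_\eta\,\ph(z)\qquad\text{for all }z\in\R^d,\ |u|\le1 .
$$
Convolve this inequality with $\la G$. Lemma \ref{one} gives $g\le\la\ph*G\le2g$, and hence $\la^2\ph*\ph*G\le2\la\ph*g\le4g$. The result follows.
\end{proof}

\subsection{Monotonicity}
We argue directly near the origin, and at a maximum point elsewhere.

\medskip
\noindent{\bf Proof of Theorem \ref{T4}.}
By \eqref{basic}, $\int g\le2\la$. Lemma \ref{reg} with $t=1$ then gives $|\nabla^2(g-\la\ph)|\le C\la^2$. Hence, for small $\la$,
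$$
-g'(r)\ge\la b\,\ph(2)\,r-C\la^2r>0\qquad(0<r\le2).
$$

Next let $r\ge2$ be such that $g(r)=\max_{s\ge r}g(s)$, and put $x=re_1$. We claim that $g'(r)<0$. By $(B)$, $-\partial_1\ph(u)\ge b\,\ph(u)$ whenever $u_1\ge1$. The atom of $G_x$ at $y=0$ corresponds to $u=x-y=x$, which lies in this region. So \eqref{grad} and Lemma \ref{one} give
$$
-g'(r)\ge\frac b2\,g(r)-\la\int_{u_1<1}\big(b\,\ph(u)+|\nabla\ph(u)|\big)g(x-u)\,du .
$$
In the last integral $|x-u|\ge r-1$. If $|x-u|\ge r$, then $g(x-u)\le g(r)$ by the choice of $r$. If $r-1\le|x-u|<r$, we use radial symmetry and Lemma \ref{Harnack}. In both cases $g(x-u)\le(\eta/\la+C_\eta)g(r)$. Consequently
$$
-g'(r)\ge\Big(\frac b2-C\eta-C\la C_\eta\Big)g(r).
$$
Choose first $\eta$ and then $\la_0$ so that the bracket is positive for $\la\le\la_0$. Since $g\ge\la\ph>0$, the claim follows.

Finally let $r_0\ge2$ be arbitrary. The positive function $g\le\la\ph*G$ tends to $0$ at infinity, so it attains its maximum over $[r_0,\infty)$ at some point $r$. By the claim $g'(r)<0$, which forces $r=r_0$. Thus $g'(r_0)<0$. $\hfill\Box$

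\medskip
\noindent{\bf Proof of Theorem \ref{T1}.}
Take $\la_0$ from Theorem \ref{T4}. It does not depend on $\beta$, and it settles the range $0<\la\le\la_0$. With this $\la_0$, Theorem \ref{T3} provides $\beta_0$ and settles the range $\la_0\le\la\le\la_c$. $\hfill\Box$

\end{document}
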